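# A reduction principle for weighted Sobolev inequalities without cones, homogeneity or concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize Sobolev inequalities of every order, between arbitrary rearrangement-invariant spaces, on every domain with a doubling weight that supports a (1,1)-Poincaré inequality, or a weaker chain version of it. The criterion is the boundedness of a supremum of one-dimensional Hardy operators, and it yields the optimal target and domain spaces. We show that no criterion based on the order of the isoperimetric profile can do this, even for concave weights on a ball. We also give a criterion for targets built on an arbitrary second measure.

## 1. Introduction

### Known results

Let $\Sigma\subset\mathbb R^n$ be an open convex cone and $d\mu=w\,dx$, where $w$ is $\alpha$-homogeneous and $w^{1/\alpha}$ is concave. Put $D=n+\alpha$ and let $1\le m<D$. Drážný [6] proved that, for rearrangement-invariant (r.i.) spaces $X,Y$, the inequality $\|u\|_Y\le C\|\nabla^mu\|_X$ holds if and only if
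$$f\mapsto\int_t^\infty f(s)s^{m/D-1}\,ds \tag{1}$$
is bounded from $X$ to $Y$. The unweighted prototypes are in [9, 14]. The strongest related results that I know are these.

- Cianchi, Pick and Slavíková [4] give, for general weighted domains of finite measure, a *sufficient* condition in terms of the isoperimetric profile. They prove its necessity in particular geometries, such as unweighted John domains and Gauss space, and note that necessity can fail for domains of Nikodým type. In [5] they treat Frostman target measures, with Lebesgue measure on the gradient side.
- Martín [10] shows that oscillation inequalities for Hajłasz gradients are equivalent to lower bounds on the measure of balls. Martín and Ortiz [11] obtain a first-order reduction principle for a different problem, with power weights acting as multipliers.
- Bortz, Moen, Olivo, Pérez and Rela [2] prove $\int|u|\,d\sigma\le C\int|\nabla u|\,M_1\sigma\,dx$ in $\mathbb R^n$, where $M_1$ is the fractional maximal operator. This extends the Meyers–Ziemer theorem [13].

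### Setting

Let $\Omega\subset\mathbb R^n$ be open and connected, and let $d\mu=w\chi_\Omega\,dx$ with $w>0$ a.e. Put $M=\mu(\Omega)$ and $\Delta=2\operatorname{diam}\Omega$; both may be infinite. Balls are the sets $B(x,r)=\{y\in\overline\Omega:|y-x|<r\}$ with $x\in\overline\Omega$. Write $V_x(r)=\mu(B(x,r))$.

Fix $\Lambda\ge2$. Call a ball $B$ of radius $r_B\le\Delta$ *good* if
$$\inf_{c\in\mathbb R}\int_B|v-c|\,d\mu\le\Lambda r_B\int_{\Lambda B}|\nabla v|\,d\mu\quad\text{for all bounded }v\in W^{1,1}_{\rm loc}(\Omega).$$
Call $(\Omega,\mu)$ *admissible* if, for some $\Lambda$, the following two conditions hold.

**(D)** $\mu(2B)\le\Lambda\mu(B)<\infty$ for every ball $B$.

**(P)** For each $x\in\Omega$ there is a family $\Gamma_x$ of good balls $B$ with $x\in\Lambda B$, connected as a set of pairs (centre, radius). It contains arbitrarily small balls. If $M=\infty$, it contains arbitrarily large balls. If $M<\infty$, it contains a fixed ball $B_*$ independent of $x$.

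Condition (P) is a chain condition in the spirit of [8]. Section 2 shows that the following pairs are admissible.

1. Any domain with a doubling weight supporting a weak (1,1)-Poincaré inequality, meaning that all balls of radius at most $\Delta$ are good.
2. Any convex domain, bounded or not, with any weight such that $w^{1/\alpha}$ is concave for some $\alpha>0$.
3. Any John domain, bounded or not, with a finite product $w=\prod_i\operatorname{dist}(\cdot,F_i)^{\alpha_i}$, where $\alpha_i\ge0$ and $\emptyset\ne F_i\subset\mathbb R^n\setminus\Omega$.

Fix any integer $m\ge1$. Put $g_u=|\nabla^mu|$ if $M=\infty$, and $g_u=|\nabla^mu|+|u|$ if $M<\infty$. Let $\mathcal V^m$ consist of all $u\in W^{m,1}_{\rm loc}(\Omega)$ with $g_u\in(L^1+L^\infty)(\mu)$. If $M=\infty$ we also require, as in [6], that $\mu(|\nabla^ju|>\tau)<\infty$ for $0\le j<m$ and $\tau>0$.

We use the standard theory of r.i. spaces [1], and denote a space and its representation on $(0,M)$ by the same letter. The relation $f\prec g$ means $f^{**}\le g^{**}$, and it implies $\|f\|_X\le\|g\|_X$. Constants $c,C$ may depend on $(\Omega,\mu,m)$, but not on functions or spaces.

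### New results

For $0<s<M$, let $\rho_x(s)$ be the radius with $V_x(\rho_x(s))=s$, and let $\phi(s)=\sup_x\rho_x(s)$. For $f\ge0$ define
$$\mathcal H f(t)=\sup_{x\in\overline\Omega}\int_t^M f(s)\,\rho_x(s)^m\,\frac{ds}{s}.$$
In all statements, $(\Omega,\mu)$ is admissible.

**Theorem A.**

(a) *For every $u\in\mathcal V^m$ there is $f\ge0$ with $f\prec g_u$ and $u^{**}(t)\le C\,\mathcal Hf(t/2)$ on $(0,M)$.*

(b) *For every bounded $f\ge0$ with compact support in $(0,M)$ there is $u\in C_c^\infty(\mathbb R^n)$ with $g_u\prec f$ and $\mathcal Hf(t)\le Cu^*(t/C)$ on $(0,M)$.*

(c) *For all r.i. spaces $X,Y$, the inequality*
$$\|u\|_Y\le A\|g_u\|_X\qquad(u\in\mathcal V^m) \tag{2}$$
*holds for some $A$ if and only if $\mathcal H:X\to Y$ is bounded. The best $A$ is comparable to $\|\mathcal H\|_{X\to Y}$.*

**Corollary B (optimal spaces).** *Fix $t_*\in(0,M)$.*

(i) *Given $X$, some r.i. space $Y$ satisfies (2) if and only if $\sup_x\|s^{-1}\rho_x(s)^m\chi_{(t_*,M)}(s)\|_{X'}<\infty$. The smallest one is then $Z'$, where*
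$$\|h\|_Z=\sup\Big\{\int_0^Mh^*\,\mathcal Hf\,dt: f\ge0,\ \|f\|_X\le1\Big\}.$$

(ii) *Given $Y$, put $\|f\|_U=\sup\{\|\mathcal Hh\|_Y:0\le h\prec f\}$. Some r.i. space $X$ satisfies (2) if and only if $\|\chi_{(0,t_*)}\|_U<\infty$. The largest one is then $U$.*

**Corollary C.** *Inequality (2) is equivalent to the boundedness from $X$ to $Y$ of the single operator $f\mapsto\int_t^Mf\phi^m\,ds/s$ in each of these cases:*

(i) *some $x_0$ satisfies $V_{x_0}(r)\le CV_x(r)$ for all $x,r$, and then $\phi\approx\rho_{x_0}$;*

(ii) *the operator $f\mapsto\int_t^Mf\,ds/s$ is bounded on $Y$.*

Case (i) contains the main theorem of [6]. There $w^{1/\alpha}$ is superadditive, so translation by $x$ gives $V_x(r)\ge V_0(r)=cr^D$, and the operator is (1). By (4) below, the same kernel governs every John domain with $w=\operatorname{dist}(\cdot,\partial\Omega)^\alpha$.

In general the supremum cannot be moved inside the integral, and the isoperimetric method of [4, 6] is not sharp. Let $I(t)$ be the infimum of the weighted perimeter in $\Omega$ over sets $E$ with $t\le\mu(E)\le M/2$.

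**Theorem D.** *Let $n\ge2$, $\alpha>0$ and $\kappa=n+\alpha/2$. On the unit ball there are weights $w_0,w_1$, with $w_i^{1/\alpha}$ concave, both satisfying $\phi(t)\approx t^{1/\kappa}$ and $I(t)\approx t^{1-1/\kappa}$ near $0$, such that for every $m<\kappa$ and $Y=L^\infty$:*

- *for $w_0$, inequality (2) holds if and only if $X\subset L^{\kappa/m,1}$;*
- *for $w_1$, inequality (2) holds even for $X=L^{\kappa/m,\infty}$.*

Finally we allow a second measure. For $x\in\overline\Omega$, let $\tilde u(x)$ be the lower limit, as $k\to\infty$, of the $\mu$-averages of $|u|$ over $B(x,1/k)$. Thus $\tilde u=|u|$ if $u\in C(\overline\Omega)$. For a Radon measure $\sigma\ge0$ on $\overline\Omega$, put
$$\mathcal M\sigma(x)=\sup_{0<r\le\Delta}\frac{r^m\sigma(B(x,r))}{V_x(r)}.$$

**Theorem E.** *For all $u\in\mathcal V^m$ we have $\int\tilde u\,d\sigma\le C\int g_u\,\mathcal M\sigma\,d\mu$. For every r.i. space $X$,*
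$$\sup\Big\{\int\tilde u\,d\sigma:u\in\mathcal V^m,\ \|g_u\|_X\le1\Big\}\approx\|\mathcal M\sigma\|_{X'}.$$
*Hence, for any Radon measure $\nu$ on $\overline\Omega$ and any Banach function space $Y$ over $\nu$, the inequality $\|\tilde u\|_Y\le A\|g_u\|_X$ holds if and only if $h\mapsto\mathcal M(|h|\nu)$ is bounded from $Y'$ to $X'$.*

For Lebesgue measure, the case $X=L^1$ goes back to [12, 13], the case $X=L^p$ corresponds to [15], and the first inequality with $m=1$ is in [2]. Section 7 deduces a two-measure version of the theorem of [6].

Our results do not cover the non-doubling examples of [4], such as Gauss space, and we do not seek sharp constants.

## 2. Geometry

The function $V_x$ is continuous. By connectedness it increases strictly on $(0,\bar r_x)$, where $\bar r_x=\sup_{y\in\Omega}|y-x|\ge\Delta/4$. So $\rho_x$ is well defined.

**Lemma 1.** *Assume (D). Then $M<\infty$ if and only if $\Omega$ is bounded. There is $\beta>0$ such that*
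$$c(s/t)^\beta\le\rho_x(s)/\rho_x(t)\le C(s/t)^{1/\beta}\qquad(0<t\le s<M). \tag{3}$$
*If $L\ge1$, the balls $B,B'$ have radii at most $L\Delta$ and intersect, and $\mu(B)\le L\mu(B')$, then $r_B\le C_Lr_{B'}$.*

*Proof.* Iterating (D) gives the left inequality. If $3r<\bar r_x$, choose $y\in\Omega$ with $|y-x|=2r$. Then $B(y,r)\subset B(x,3r)\setminus B(x,r)$ and $B(x,r)\subset B(y,4r)$. Hence $V_x(3r)\ge(1+\Lambda^{-2})V_x(r)$. Iteration gives the right inequality, and shows that $M=\infty$ for unbounded $\Omega$.

For the last assertion take $x\in B\cap B'$. By (D), $V_x(r_B/(8L))\approx_L\mu(B)$, and likewise for $B'$. Both reduced radii are less than $\bar r_x$, so (3) applies. ∎

We now verify the three classes of examples.

*Class 1.* Let $\Gamma_x$ consist of the balls centred at $x$ of radius at most $\Delta$. In the bounded case, add all balls of radius $\Delta$.

*Class 2.* Let $z=(1-\theta)x+\theta y$ with $x$ fixed and $\frac12\le\theta\le1$. Concavity gives $w(y)\,dy\le2^{n+\alpha}w(z)\,dz$. Taking $\theta=\frac12$ proves (D). For a.e. $x,y\in B$,
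$$|v(x)-v(y)|\le2r_B\int_0^1|\nabla v((1-\theta)x+\theta y)|\,d\theta.$$
Integrate against $\mu\otimes\mu$, substituting $z$ for $y$ when $\theta\ge\frac12$ and for $x$ otherwise. The result is at most $2^{n+\alpha+1}r_B\mu(B)\int_B|\nabla v|\,d\mu$. So we are in class 1.

*Class 3.* Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. The John condition says that each $x\in\Omega$ starts a unit-speed curve $\gamma$ with $\delta(\gamma(t))\ge ct$. The curve ends at a fixed point in the bounded case and has infinite length otherwise. Thus, for $r\le\Delta$, the set $B(x,r)\cap\Omega$ contains a Euclidean ball of radius $cr$. It follows that
$$V_x(r)\approx r^n\prod_i\big(r+\operatorname{dist}(x,F_i)\big)^{\alpha_i}\qquad(r\le\Delta), \tag{4}$$
which gives (D). On a ball $B(z,r)$ with $r\le\delta(z)/2$ the weight is comparable to a constant, so the ball is good. Let $\Gamma_x$ consist of the balls $B(x,r)$ with $r\le\delta(x)/2$ and the balls $B(\gamma(t),\delta(\gamma(t))/2)$.

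## 3. Domination by balls

The following proposition replaces symmetrization. Its first step localizes the boxing argument of Gustin [7] and Maz'ya [12]. Passing from such level-set decompositions to potential estimates is in the spirit of Spector [16].

**Proposition 2.** *For $u\in\mathcal V^m$ there are countably many balls $B_i$, of radii $r_i\le C\Delta$, and functions $g_i\ge0$ vanishing outside $B_i$, such that $\sum_ig_i\le g_u$ and*
$$|u|\le C\sum_i\frac{r_i^m\,p_i}{\mu(B_i)}\chi_{B_i}\quad\text{a.e.},\qquad p_i=\int g_i\,d\mu. \tag{5}$$

*Proof.* If $M=\infty$, call $v$ *normalized* when $\mu(|v|>\tau)<\infty$ for all $\tau>0$. If $M<\infty$, call it normalized when $0$ is a median of $v$ on $B_*$. We first prove (5), with $\sum g_i\le|\nabla^mu|$, for all $u\in W^{m,1}_{\rm loc}(\Omega)$ whose derivatives of orders $0,\dots,m-1$ are normalized. Here $p_i=\infty$ is allowed.

**Step 1: $m=1$.** Let $\mathcal G$ be a countable dense subset of the set of good balls. For $B\in\mathcal G$, consider the bounded interval
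$$J_B=\Big\{\tau>0:\ \tfrac14<\frac{\mu(B\cap\{u>\tau\})}{\mu(B)}<\tfrac34\Big\}.$$
Fix $\tau>0$ and a $\mu$-density point $x\in\Omega$ of $\{u>\tau\}$. The quotient above is continuous on $\Gamma_x$. It is close to $1$ for small balls and, by normalization, at most $\frac12$ for some ball. So it takes the value $\frac12$. Approximating by a ball of $\mathcal G$, we obtain
$$\{u>\tau\}\subset\bigcup\{\Lambda B:B\in\mathcal G,\ \tau\in J_B\}\quad\text{up to a null set.} \tag{6}$$

Let $A\subset J_B$ be a Borel set and put $v=\int_0^u\chi_A(\tau)\,d\tau$. Each of the sets $\{v=0\}$ and $\{v=|A|\}$ occupies at least a quarter of the measure of $B$. By the chain rule, $|\nabla v|=\chi_A(u)|\nabla u|$ a.e. Since $B$ is good,
$$|A|\,\mu(B)\le4\Lambda r_B\int_{\Lambda B\cap\{u\in A\}}|\nabla u|\,d\mu. \tag{7}$$

Fix $l\in\mathbb Z$ and let $L=(2^l,2^{l+1}]$. The balls with $J_B\cap L\ne\emptyset$ have measure at most $4\mu(u>2^l)<\infty$. Group them into dyadic classes by measure, enumerate each class, and list the classes from the largest measure downwards. This is a well-ordering in which $B'<B$ implies $\mu(B)\le2\mu(B')$. Define Borel sets recursively by
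$$A_B=(J_B\cap L)\setminus\bigcup\{A_{B'}:B'<B,\ \Lambda B'\cap\Lambda B\ne\emptyset\}.$$
The sets $E_B=\Lambda B\cap\{u\in A_B\}$ are pairwise disjoint.

If $\tau\in J_B\cap L$, then $\tau\in A_{B'}$ for some $B'\le B$ with $\Lambda B'\cap\Lambda B\ne\emptyset$. Lemma 1 gives $\Lambda B\subset C_1B'$ for a constant $C_1\ge\Lambda$. By (6), Fubini's theorem and (7), almost everywhere
$$\int_L\chi_{\{u>\tau\}}\,d\tau\le\sum_B|A_B|\chi_{C_1B}\le C\sum_B\frac{r_B}{\mu(C_1B)}\Big(\int_{E_B}|\nabla u|\,d\mu\Big)\chi_{C_1B}.$$
Sum over $l$ and repeat for $-u$. All the sets $E_B$ obtained are disjoint. This proves (5), with the balls $C_1B$ and the functions $|\nabla u|\chi_{E_B}$.

**Step 2: $m\ge2$.** In the first-order estimate, group the balls containing $x$ according to $2r_i\le2^j<4r_i$. Since $\sum g_i\le|\nabla u|$, we get $|u|\le C\,T|\nabla u|$, where
$$Th(x)=\sum_{2^j\le C\Delta}\frac{2^j}{V_x(2^j)}\int_{B(x,2^j)}h\,d\mu.$$
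For a ball $B$ of radius $r\le C\Delta$,
$$T\chi_B\le C\mu(B)\sum_{l\ge1,\ 2^lr\le C'\Delta}\frac{2^lr}{\mu(2^lB)}\chi_{2^lB}. \tag{8}$$
Indeed, the terms with $2^j\le r$ total at most $2r\chi_{2B}$. For $l\ge2$, the term with $2^{l-2}r<2^j\le2^{l-1}r$ vanishes outside $2^lB$, and on $2^lB$ we have $V_x(2^j)\approx\mu(2^lB)$.

Apply the induction hypothesis to $\partial_1u,\dots,\partial_nu$, merge the families, and divide the functions $g_i$ by $n$. This gives
$$|\nabla u|\le C\sum_i\frac{r_i^{m-1}p_i}{\mu(B_i)}\chi_{B_i},\qquad\sum_i g_i\le|\nabla^mu|.$$
By (8), with $l$ restricted as there,
$$|u|\le C\sum_{i,l}\frac{(2^lr_i)^m\,2^{-l(m-1)}p_i}{\mu(2^lB_i)}\chi_{2^lB_i}.$$
Since $\sum_{l\ge1}2^{-l(m-1)}\le1$, the balls $2^lB_i$ and the functions $2^{-l(m-1)}g_i$ have the required properties.

**Step 3: removing the normalization.** Only $M<\infty$ remains. Choosing coefficients from the top degree down, find a polynomial $P$ of degree less than $m$ such that the derivatives of $u-P$ of orders less than $m$ are normalized. Integrating (5) for $u-P$ gives $\|u-P\|_1\le C\|\nabla^mu\|_1$. Hence $\|P\|_\infty\le C\|P\|_1\le C\|g_u\|_1$. Add to the family a ball of radius $\Delta$, carrying the function $g_u$, and halve all the functions. ∎

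## 4. Proof of Theorem A

If $M=\infty$, put $t_k=2^k$ for $k\in\mathbb Z$. If $M<\infty$, put $t_k=2^kM$ for integers $k\le0$. Let $I_k=(t_{k-1},t_k]$ and $R_k(x)=\rho_x(t_{k-1})$. By (3), $\rho_x(s)\approx R_k(x)$ for $s\in I_k\cap(0,M)$.

The best centre in $\mathcal Hf(t)$ depends on $t$. The next lemma shows that three centres per scale suffice.

**Lemma 3.** *Let $c_k:\overline\Omega\to[0,\infty)$ be bounded functions, and put $S_j=\sup_x\sum_{k\ge j}c_k(x)$. There are sets of indices $N$ and points $x_N$ such that each $k$ lies in at most three of the sets and, for all $j$,*
$$S_j\le4\sup_{N:\ \min N\ge j}\ \sum_{k\in N}c_k(x_N).$$

*Proof.* The sequence $S_j$ is nonincreasing. Put $J_l=\{j:2^l<S_j\le2^{l+1}\}$. Whenever $J_l$ has a largest element $j_l$, take $N=\{j_l\}\cup J_{l-1}$ and choose $x_N$ with $\sum_{k\ge j_l}c_k(x_N)>2^l$. The indices $k>j_l$ outside $N$ form a tail on which $S_k\le2^{l-1}$. So $\sum_{k\in N}c_k(x_N)>2^{l-1}$, which settles all $j\in J_l$. So far each index is used at most twice.

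If some $j$ with $S_j>0$ remains, then the index set is $\mathbb Z$ and $S_j\le2S_\infty$, where $S_\infty=\lim_{k\to\infty}S_k\in(0,\infty]$. For $S_j=\infty$ this uses the boundedness of each $c_k$. Choose successively disjoint finite sets $N$ moving to $+\infty$, and points $x_N$, so that the corresponding sums have lower limit at least $S_\infty$. Add these sets to the family. ∎

### Part (a)

If $g_u=0$, then $u=0$ by (5), so assume $g_u\ne0$. If $\phi$ is infinite somewhere, it is infinite everywhere by (3). Then $\mathcal Hf\equiv\infty$ for $f=\varepsilon e^{-s}$, and $f\prec g_u$ for small $\varepsilon$. So assume also $\phi<\infty$.

Take the family from Proposition 2. Put $K(t)=\int_0^tg_u^*$, and $p(\mathcal F)=\sum_{i\in\mathcal F}p_i$ for any set of indices $\mathcal F$. Call a nonnegative sequence $(a_k)$ *controlled* if $\sum_{k\le j}t_ka_k\le CK(t_j)$ for all $j$. We need two facts, both using the concavity of $K$.

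**(F1)** *If $(a_k)$ is controlled, then $f=\sum a_k\chi_{I_k}\prec Cg_u$.* Indeed, for $|E|=t\in I_j$,
$$\int_Ef\le\sum_{k\le j}t_ka_k+t\sup_{k>j}a_k\le CK(t_j)+Ct\sup_{k>j}\frac{K(t_k)}{t_k}\le CK(t).$$

**(F2)** *If the sets $\mathcal F_k$ are pairwise disjoint and $\mu(\bigcup_{i\in\mathcal F_k}B_i)\le Ct_k$, then $(p(\mathcal F_k)/t_k)$ is controlled.* Indeed, $\sum_{k\le j}p(\mathcal F_k)$ is at most the integral of $g_u$ over a set of measure at most $2Ct_j$.

Put
$$\mathcal I_k=\{i:\mu(B_i)\in I_k\},\qquad G_k=t_k^{-1}\sum_{i\in\mathcal I_k}p_i\chi_{B_i}.$$
By Lemma 1, $r_i\approx R_k(x)$ whenever $i\in\mathcal I_k$ and $x\in B_i$. Therefore
$$|u|\le C\sum_kR_k^mG_k. \tag{9}$$
Moreover, the balls indexed by $\mathcal I_k$ that contain a given point have a union of measure at most $Ct_k$. In particular $G_k\le CK(t_k)/t_k$.

**Large scales.** Apply Lemma 3 to $c_k=R_k^mG_k$. Put $a_k=\max_{N\ni k}G_k(x_N)$, with $a_k=0$ if there is no such $N$. Each nonzero $a_k$ equals $p(\mathcal F_k)/t_k$, where $\mathcal F_k\subset\mathcal I_k$ indexes the balls through one point. By (F2), $(a_k)$ is controlled. By Lemma 3,
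$$\sup_x\sum_{k\ge j}R_k(x)^mG_k(x)\le4\sup_x\sum_{k\ge j}a_kR_k(x)^m. \tag{10}$$

**Small scales.** We claim that for each integer $\ell\ge1$ the sequence $(G_{j-\ell}^{**}(t_j))_j$ is controlled, with a constant independent of $\ell$.

Fix $j$ and let $k=j-\ell$. Choose a maximal disjoint subfamily $\{Q\}$ of $\{B_i:i\in\mathcal I_k\}$. Assign each $i\in\mathcal I_k$ to one $Q$ meeting $B_i$. Let $q_Q$ be the sum of the $p_i$ assigned to $Q$, and let $\widehat Q$ be the union of the corresponding balls.

By Lemma 1, $\widehat Q\subset CQ$, so $\mu(\widehat Q)\le Ct_k$. If $x\in\widehat Q$, then $Q\subset B(x,CR_k(x))$. Since the balls $Q$ are disjoint and have measure greater than $t_k/2$, the sets $\widehat Q$ have bounded overlap.

Thus, if $\mu(E)=t_j$, the numbers $\theta_Q=\mu(E\cap\widehat Q)/t_k$ satisfy $\theta_Q\le C$ and $\sum\theta_Q\le C2^\ell$. Hence
$$\int_EG_k\,d\mu\le\sum_Qq_Q\theta_Q\le C\sup_{\#\mathcal S\le2^\ell}\sum_{Q\in\mathcal S}q_Q.$$
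The supremum is at most $K(Ct_j)<\infty$. Choose $\mathcal S$ attaining at least half of it, and let $\mathcal F_j\subset\mathcal I_{j-\ell}$ consist of the indices assigned to $\mathcal S$. Then $t_jG_{j-\ell}^{**}(t_j)\le Cp(\mathcal F_j)$. The balls indexed by $\mathcal F_j$ have a union of measure at most $C2^\ell t_k=Ct_j$. For fixed $\ell$ the sets $\mathcal F_j$ are disjoint, so (F2) proves the claim.

It follows that $b_j=\sum_{\ell\ge1}2^{-\beta\ell}G^{**}_{j-\ell}(t_j)$ is controlled. By (3), $R_{j-\ell}^m\le C2^{-\beta\ell}R_j^m$. Also $h^{**}(t)\le2h^{**}(t_j)$ for any $h$ and $t\in I_j$. By subadditivity of $h\mapsto h^{**}$,
$$\Big(\sum_{k<j}R_k^mG_k\Big)^{**}(t)\le Cb_j\sup_xR_j(x)^m\qquad(t\in I_j). \tag{11}$$

**Conclusion.** Let $f=\sum_k(a_k+b_k)\chi_{I_k}$. By (F1), $f\prec Cg_u$. For $t\in I_j$, estimates (9)–(11) give
$$u^{**}(t)\le C\sup_x\sum_{k\ge j}(a_k+b_k)R_k(x)^m\le C\,\mathcal Hf(t_{j-1})\le C\,\mathcal Hf(t/2).$$
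Dividing $f$ by a constant proves (a).

### Part (b)

Fix a smooth $\eta\ge0$ supported in $\{|y|<1\}$, with $\eta=1$ on $\{|y|\le\frac12\}$. For $B=B(x,r)$ with $r\le2\Delta$, put $\eta_B=r^m\eta((\cdot-x)/r)$. Then
$$g_{\eta_B}\le C\chi_B,\qquad\eta_B=r^m\ \text{ on }\tfrac12B. \tag{12}$$

Let $a_k=t_k^{-1}\int_{I_k}f$. Only finitely many of these numbers are nonzero. Put $a_k'=a_k$ if $a_kt_k^{\beta/2}>a_lt_l^{\beta/2}$ for all $l>k$, and $a_k'=0$ otherwise. The nonzero terms $a'_k$ decay geometrically, so
$$\sum_{k>j}a_k'\le C\sup_{k>j}a_k\le Cf^{**}(t_j). \tag{13}$$
If $a_k>0$, the largest maximizer $l\ge k$ of $a_lt_l^{\beta/2}$ satisfies $a'_l=a_l$. Hence $a_k\le\sum_{l\ge k}2^{\beta(l-k)/2}a_l'$. Since $R_k^m\le C2^{-\beta(l-k)}R_l^m$ for $k\le l$, we obtain, for $t\in I_j$,
$$\mathcal Hf(t)\le C\sup_x\sum_{k\ge j}a_kR_k(x)^m\le C\sup_x\sum_{l\ge j}a_l'R_l(x)^m. \tag{14}$$

Apply Lemma 3 to $c_k=a_k'R_k^m$ and form the finite sum
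$$u=\sum_N\sum_{k\in N}a_k'\,\eta_{B(x_N,R_k(x_N))}.$$
Each $k$ occurs at most three times. If $\mu(E)=t\in I_j$, then (12) and (13) give
$$\int_Eg_u\,d\mu\le C\sum_{k\le j}a_kt_k+Ct\sum_{k>j}a_k'\le C\int_0^tf^*.$$
So $g_u\prec Cf$.

If $\min N\ge j$, then $u\ge\sum_{k\in N}c_k(x_N)$ on $B(x_N,R_j(x_N)/2)$. This ball has measure at least $t_j/(2\Lambda)$. Lemma 3 and (14) now yield $\mathcal Hf(t)\le Cu^*(t/(4\Lambda))$ for $t\in I_j$. Dividing $u$ by a constant proves (b).

### Part (c)

Dilations are bounded on r.i. spaces, with norms bounded independently of the space. So (a) gives (2) with $A=C\|\mathcal H\|_{X\to Y}$. Conversely, (2) and (b) give $\|\mathcal Hf\|_Y\le CA\|f\|_X$ for bounded $f\ge0$ with compact support. Since $f_k\uparrow f$ implies $\mathcal Hf_k\uparrow\mathcal Hf$, the Fatou property extends this to all $f\ge0$. ∎

## 5. Proofs of Corollaries B and C

**B(i).** The supremum in the condition equals $\sup_{\|f\|_X\le1}\mathcal Hf(t_*)$. Since $\mathcal Hf$ is nonincreasing, $\|\mathcal Hf\|_Y\ge\mathcal Hf(t_*)\|\chi_{(0,t_*)}\|_Y$. So the condition is necessary.

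If it holds, then $\phi(t_*)<\infty$, and
$$\int_0^{t_*}\mathcal Hf\le t_*\mathcal Hf(t_*)+\phi(t_*)^m\int_0^{t_*}f.$$
Thus $\|\chi_{(0,t_*)}\|_Z<\infty$. Testing with a multiple of $\chi_{(t_*/2,t_*)}$ shows that $\|h\|_Z$ controls $\int_0^{t_*/2}h^*$. Subadditivity follows from Hardy's lemma, because $\mathcal Hf$ is nonincreasing. The other axioms of an r.i. norm are immediate. By duality, $\mathcal H:X\to Y$ is bounded exactly when $Y'\hookrightarrow Z$, that is, when $Z'\hookrightarrow Y$.

**B(ii).** If $\mathcal H:X\to Y$ is bounded, then $\|f\|_U\le\|\mathcal H\|\,\|f\|_X$. This proves necessity and maximality. Also $\|\mathcal Hf\|_Y\le\|f\|_U$, so it remains to show that $U$ is an r.i. space.

Since $\rho_x(s)$ is $1$-Lipschitz in $x$, Fatou's lemma lets us restrict the supremum in $\mathcal H$ to a countable dense set. By duality and monotone convergence, $\|\mathcal Hh\|_Y=\sup_\omega\int h\omega$ over the functions
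$$\omega(s)=\frac1s\int_0^s\psi(t)\rho_{x(t)}(s)^m\,dt,$$
where $\psi\ge0$, $\|\psi\|_{Y'}\le1$, and $x(\cdot)$ is measurable with finitely many values. Hence $\|f\|_U=\sup_\omega\int f^*\omega^*$. This is an r.i. norm as soon as it is finite on $\chi_{(0,t_*)}$.

**C(i).** We have $V_{x_0}(\rho_x(s))\le Cs$. Lemma 1, applied to two balls centred at $x_0$, gives $\rho_x(s)\le C\rho_{x_0}(s)$. So the two operators are pointwise comparable.

**C(ii).** Clearly $\mathcal Hf(\tau)\ge\phi(\tau)^m\int_\tau^Mf\,ds/s$. Fubini's theorem and (3) therefore give
$$\mathcal Hf(t)\le\int_t^Mf\phi^m\,\frac{ds}s\le C\int_{t/2}^M\mathcal Hf(\tau)\,\frac{d\tau}\tau.$$
Take norms in $Y$. ∎

## 6. Proof of Theorem D

For $j\ge1$ let $\varepsilon_j=2^{-j}$ and $e_j=(\cos\frac1j,\sin\frac1j,0,\dots,0)$. Define
$$w_0(x)=(1-|x|)^{\alpha/2},\qquad w_1=h^\alpha,\qquad h(x)=\inf_j\Big(\varepsilon_j+\frac{1-x\cdot e_j}{\varepsilon_j}\Big).$$
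Both $\sqrt{1-|x|}$ and $h$ are concave, and $h\ge2\sqrt{1-|x|}$. So both weights are admissible.

**The profiles.** By (4) and $w_1\ge w_0$, both weights satisfy $V_x(r)\ge cr^\kappa$ for $r\le2$. Given $r\le2$, choose $j$ with $\varepsilon_j\approx\sqrt r$. Both weights are at most $Cr^{\alpha/2}$ on $B(e_j,2r)$. So $B(e_j,r)$ has measure comparable to $r^\kappa$ and weighted perimeter at most $Cr^{\kappa-1}$. This gives $\phi(t)\approx t^{1/\kappa}$, and $I(t)\le Ct^{1-1/\kappa}$ for small $t$.

Theorem A with $m=1$ and Minkowski's inequality give $\|u\|_{\kappa/(\kappa-1)}\le C(\|\nabla u\|_1+\|u\|_1)$. The Poincaré inequality holds on $\Omega$ by Section 2. The weights are positive and continuous in $\Omega$, so both inequalities extend by smooth approximation to characteristic functions of sets of finite weighted perimeter. Together they give $I(t)\ge ct^{1-1/\kappa}$.

**The weight $w_0$.** By (4), Corollary C(i) applies with $x_0\in\partial\Omega$. So (2) holds with $Y=L^\infty$ exactly when $s^{m/\kappa-1}\in X'$, that is, when $X\subset L^{\kappa/m,1}$.

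**The weight $w_1$.** Fix $x\in\overline\Omega$ and put $A_j=\varepsilon_j+|x-e_j|^2/\varepsilon_j$. Note that $1-x\cdot e_j\ge|x-e_j|^2/2$. For $r\le2$, the set $B(x,r)$ contains the Euclidean ball with centre $(1-r/4)x$ and radius $r/8$. Every $y$ in that ball satisfies $1-y\cdot e_j\ge|x-e_j|^2/4+r/8$. Therefore
$$V_x(r)\ge cr^n\inf_j(A_j+r/\varepsilon_j)^\alpha.$$

Let $f\ge0$ with $\|f\|_{L^{\kappa/m,\infty}}\le1$, so that $\int_{I_k}f\le Ct_k^{1-m/\kappa}$. Write $R_k=R_k(x)$ and $\gamma=\alpha m/\kappa$. Then
$$\int_0^Mf\rho_x^m\,\frac{ds}s\le C\sum_k\Big(\frac{R_k^\kappa}{V_x(R_k)}\Big)^{m/\kappa}\le C\sum_j\sum_k\Big(\frac{\sqrt{R_k}}{A_j+R_k/\varepsilon_j}\Big)^\gamma.$$
The last fraction equals $\sqrt{\varepsilon_j/A_j}\cdot\sqrt\theta/(1+\theta)$ with $\theta=R_k/(A_j\varepsilon_j)$. By (3), each interval $[r,2r]$ contains a bounded number of the $R_k$. So the double sum is at most
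$$C\sum_j(\varepsilon_j/A_j)^{\gamma/2}\le C\sum_j\min\Big(1,\frac{\varepsilon_j}{|x-e_j|}\Big)^\gamma.$$
The Euclidean balls with centres $e_j$ and radii $1/(8j^2)$ are disjoint, so $x$ lies in at most one of them. The last sum is thus at most $1+\sum_j(8j^22^{-j})^\gamma$, independently of $x$. Hence $\mathcal H:L^{\kappa/m,\infty}\to L^\infty$ is bounded, and Theorem A applies. ∎

## 7. Two measures

### Proof of Theorem E

The function $F=\mathcal M\sigma$ is lower semicontinuous. By (D),
$$\frac{r_B^m\sigma(B)}{\mu(B)}\le C_LF(z)\qquad(z\in LB,\ r_B\le L\Delta). \tag{15}$$

**Upper bound.** If $\sigma\ll\mu$, then (5) and (15) give
$$\int|u|\,d\sigma\le C\sum_i\int g_iF\,d\mu\le C\int g_uF\,d\mu.$$
For general $\sigma$ and small $\varepsilon$, let $\sigma_\varepsilon$ have $\mu$-density $y\mapsto\int_{B(y,\varepsilon)}V_x(\varepsilon)^{-1}d\sigma(x)$. For $r\ge\varepsilon$ we have $\sigma_\varepsilon(B(z,r))\le\sigma(B(z,2r))$. On $B(z,\varepsilon)$ the density is at most $C\sigma(B(z,2\varepsilon))/V_z(2\varepsilon)$. Hence $\mathcal M\sigma_\varepsilon\le CF$.

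Now $\int|u|\,d\sigma_\varepsilon$ is the $\sigma$-integral of the averages of $|u|$ over $B(x,\varepsilon)$. Fatou's lemma gives the first assertion. Hölder's inequality then gives the upper bound for the supremum.

**Lower bound.** We first show that
$$F^{**}(t)\le CF^*(t)\qquad(0<t<M). \tag{16}$$
Assume $\lambda=F^*(t)<\infty$. Put $O=\{F>\lambda\}$, so that $\mu(O)\le t<M$, and let $\delta=\operatorname{dist}(\cdot,\overline\Omega\setminus O)$. For $x\in O$, radii $r\ge\delta(x)/4$ contribute at most $C\lambda$ to $F(x)$, by (15). Thus
$$F(x)\le C\lambda+C\sum_{2^j<\delta(x)/2}\frac{2^{jm}\sigma(B(x,2^j))}{V_x(2^j)}.$$
In this sum, $y\in B(x,2^j)$ implies $2^j<\delta(y)$. So Fubini's theorem and (D) give
$$\int_OF\,d\mu\le C\lambda t+C\int\delta^m\,d\sigma.$$
If $x\in B(y,\delta(y)/2)$, then $x\in O$, $y\in B(x,\delta(x))$ and $\delta(x)\approx\delta(y)$. Averaging over such $x$ and using Fubini's theorem again,
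$$\int\delta^m\,d\sigma\le C\int_O\frac{\delta(x)^m\sigma(B(x,\delta(x)))}{V_x(\delta(x))}\,d\mu(x)\le C\lambda t.$$
Since $tF^{**}(t)\le\int_OF\,d\mu+\lambda t$, this proves (16).

Next let $0<\lambda<F^*(t)$. Choose a compact subset of $\{F>\lambda\}$ of measure greater than $t$. The finite Vitali lemma gives finitely many balls $B_i$ such that $r_i^m\sigma(B_i)>\lambda\mu(B_i)$, the balls $2B_i$ are disjoint, and $s=\sum\mu(2B_i)\ge ct$. By (12), the function $u_{t,\lambda}=\min(1,t/s)\sum_i\eta_{2B_i}$ satisfies
$$g_{u_{t,\lambda}}\prec C\chi_{(0,t)},\qquad\int u_{t,\lambda}\,d\sigma\ge c\lambda t.$$

Let $f=\sum_l\gamma_l\chi_{(0,s_l)}$ be a finite sum with $\gamma_l>0$, $s_l<M$ and $\|f\|_X\le1$. Put $u=\sum_l\gamma_lu_{s_l,\lambda_l}$, omitting terms with $F^*(s_l)=0$. Then $g_u\prec Cf$. Letting $\lambda_l\uparrow F^*(s_l)$ and using (16), we see that the supremum in the theorem is at least $c\int fF^*$. The supremum of this integral over such $f$ is $\|F\|_{X'}$.

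The last assertion follows by taking $\sigma=|h|\nu$ and using $Y''=Y$. ∎

### A two-measure reduction principle on cones

**Corollary F.** *Let $(\Sigma,\mu)$, $D$ and $m<D$ be as in [6], and let $d\ge D-m$. Let $\nu$ be a nonatomic measure on $\overline\Sigma$ such that, for all balls $B$ and all $r>0$,*
$$\nu(B)\le C\big(\mu(B)/r_B^m\big)^{d/(D-m)},\qquad\nu(B(0,r))\ge cr^d.$$
*For r.i. spaces $X,Y$, the inequality $\|\tilde u\|_{Y(\nu)}\le A\|\nabla^mu\|_{X(\mu)}$ holds on $\mathcal V^m$ if and only if*
$$f\mapsto\int_{t^{D/d}}^\infty f(s)s^{m/D-1}\,ds$$
*is bounded from $X$ to $Y$.*

The upper hypothesis holds whenever $\nu(B)\le Cr_B^{d-D}\mu(B)$. Examples are $\nu=|x|^b\mu$ with $-m\le b\le0$ and $d=D+b$, and the boundary measure $w\,dS$, when nonzero, with $d=D-1$. The case $\nu=\mu$ is the theorem of [6].

*Proof.* Constants may now depend on $\nu$. For nonincreasing $\psi\ge0$ put
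$$\Psi(s)=s^{m/D-1}\int_0^{s^{d/D}}\psi.$$
By duality, the operator is bounded if and only if $\psi\mapsto\Psi$ is bounded from $Y'$ to $X'$. By Theorem E, it suffices to compare $\Psi$ with $F=\mathcal M(h\nu)$. We use a splitting as in [3].

Let $h\ge0$ and $\psi=h_\nu^*$. Fix $s$, and put $h_1=\min(h,\psi(s^{d/D}))$ and $h_0=h-h_1$. Since $r_B^m/\mu(B)\le C\mu(B)^{m/D-1}$, the Vitali lemma gives
$$(\mathcal M(h_0\nu))^*(s)\le Cs^{m/D-1}\|h_0\|_{L^1(\nu)}\le C\Psi(s).$$
Since $r_B^m/\mu(B)\le C\nu(B)^{-(D-m)/d}$ and $d\ge D-m$,
$$\mathcal M(h_1\nu)\le C\sup_{\xi>0}\xi^{-(D-m)/d}\int_0^\xi(h_1)^*_\nu\le C\sup_{s'\ge s}\Psi(s').$$
On $[s',3s']$ we have $\Psi\ge\Psi(s')/3$, so the last supremum is at most $3\Psi^*(s)$. Thus $F^*\le C\Psi^*$, which proves sufficiency.

Conversely, given $\psi$, take $h(y)=\psi(|y|^d)$. Since $\nu(B(0,r))\approx r^d$, we have $\|h\|_{Y'}\le C\|\psi\|_{Y'}$ and $\int_{B(0,r)}h\,d\nu\ge c\int_0^{r^d}\psi$. By (15), $F\ge c\Psi(r^D)$ on $B(0,r)$. Hence $F^*(cs)\ge c\Psi(s)$, which proves necessity. ∎

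## References

1. C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
2. S. Bortz, K. Moen, A. Olivo, C. Pérez, E. Rela, Weighted Sobolev inequalities via the Meyers–Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates, arXiv:2603.05382.
3. A. Cianchi, R. Kerman, B. Opic, L. Pick, A sharp rearrangement inequality for the fractional maximal operator, *Studia Math.* 138 (2000).
4. A. Cianchi, L. Pick, L. Slavíková, Higher-order Sobolev embeddings and isoperimetric inequalities, *Adv. Math.* 273 (2015).
5. A. Cianchi, L. Pick, L. Slavíková, Sobolev embeddings, rearrangement-invariant spaces and Frostman measures, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 37 (2020).
6. L. Drážný, Optimal function spaces in weighted Sobolev embeddings with α-homogeneous weights, arXiv:2407.07806.
7. W. Gustin, Boxing inequalities, *J. Math. Mech.* 9 (1960).
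8. P. Hajłasz, P. Koskela, Sobolev met Poincaré, *Mem. Amer. Math. Soc.* 145 (2000).
9. R. Kerman, L. Pick, Optimal Sobolev imbeddings, *Forum Math.* 18 (2006).
10. J. Martín, Oscillation inequalities, lower ball growth and Sobolev embeddings on metric measure spaces, arXiv:2606.26051.
11. J. Martín, W. A. Ortiz, Caffarelli–Kohn–Nirenberg inequalities in rearrangement-invariant spaces, arXiv:2611.40924.
12. V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.
13. N. G. Meyers, W. P. Ziemer, Integral inequalities of Poincaré and Wirtinger type for BV functions, *Amer. J. Math.* 99 (1977).
14. Z. Mihula, Embeddings of homogeneous Sobolev spaces on the entire space, *Proc. Roy. Soc. Edinburgh Sect. A* 151 (2021).
15. B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for fractional integrals, *Trans. Amer. Math. Soc.* 192 (1974).
16. D. Spector, An optimal Sobolev embedding for $L^1$, *J. Funct. Anal.* 279 (2020).
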